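\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut_{gr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\newcommand{\HS}{\mathrm{H}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{de}[thm]{Definition}
\newtheorem{derem}[thm]{Definition \& Remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
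\newtheorem*{introA}{Theorem 6.2}
\newtheorem*{introB}{Theorem 7.4}

\begin{document}

\title[A Chevalley--Shephard--Todd theorem]{A Chevalley--Shephard--Todd theorem for non-connected Calabi--Yau algebras of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weispfenning asked for a Chevalley--Shephard--Todd Theorem for non-connected graded twisted Calabi--Yau algebras, and for a notion of quasi-reflection to go with it. We prove such a theorem for the McKay algebra of every finite linear group without pseudo-reflections, in every dimension and for every finite group of graded automorphisms. The fixed ring is twisted Calabi--Yau exactly when a certain representation is saturated with respect to the reflecting hyperplanes, and exactly when the fixed ring is again Morita equivalent to a product of twisted skew group algebras of polynomial rings. The saturation criterion holds for algebras of covariants over all Cohen--Macaulay quantum polynomial rings. We also show that in each dimension at least three no definition of quasi-reflection gives a theorem of the classical shape. The two halves of the classical theorem do survive for general twisted Calabi--Yau algebras, but for two different notions of reflection.
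\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Shephard, Todd and Chevalley \cite{ST,Ch}, the invariants of a finite group $G\subset\GL(V)$ form a polynomial ring precisely when pseudo-reflections generate $G$. Kirkman, Kuzmanovich and Zhang carried this question over to Artin--Schelter regular algebras. They defined quasi-reflections through the pole of the trace series at $t=1$ and classified them for quantum polynomial rings \cite{KKZ1}. They then proved the expected theorem for skew polynomial rings, and for abelian groups acting on quantum polynomial rings \cite{KKZ2}.

The non-connected counterparts of regular algebras are the graded twisted Calabi--Yau algebras \cite{RR}. Weispfenning \cite{We} began the search for a Chevalley--Shephard--Todd Theorem in this setting, with extended Dynkin preprojective algebras as the test case. He showed that $B^G$ is twisted Calabi--Yau if and only if $\gldim B^G=\gldim B$, and if and only if $B$ is projective over $B^G$. His theorem assumes that $G$ fixes the vertices and that the simple $B^G$-modules all have the same projective dimension. He left open which groups satisfy these conditions, and his Example 4.3 shows that the pole of the trace does not decide the matter.

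We answer this question for the analogues of extended Dynkin preprojective algebras in all dimensions. The answer is a condition on a representation, not on a set of generators. Let a finite group $\Gamma$ act linearly on $V$, not necessarily faithfully, and let $U$ be a representation of $\Gamma$. An irreducible representation $X$ is \emph{dominated} by $U$ if, on the pointwise stabilizer of each subspace of codimension at most one, every constituent of $X$ is a constituent of $U$. We call $U$ \emph{saturated} if it contains every irreducible representation that it dominates. Definition \ref{def:sat} extends this to quantum polynomial rings, where mystic reflections add one more condition. Our main theorem is the following.

\begin{introA}
Let a finite group $\Gamma$ act by graded automorphisms on a Cohen--Macaulay quantum polynomial ring $A$ of dimension $d$, let $U\neq0$ be a representation of $\Gamma$, and put $R=(\End U\otimes A)^\Gamma$. The following are equivalent:
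\begin{itemize}
\item[(1)] $\gldim R=d$.
\item[(2)] $R$ is twisted Calabi--Yau.
\item[(3)] $U$ is saturated.
\end{itemize}
\end{introA}

For $A=\CC[V]$ and trivial $U$ this is the classical theorem. If instead $U$ is the sum of all irreducible representations of a finite group $K\subset\GL(V)$, then $(\End U\otimes\CC[V])^K$ is the \emph{McKay algebra} of $K$. For $K\subset\SL_2(\CC)$ these are the extended Dynkin preprojective algebras \cite{RV,CBH}. In the classical theorem a regular fixed ring is an algebra of the same kind as the original one. This remains true for McKay algebras.

\begin{introB}
Let $B$ be the McKay algebra of a finite group $K\subset\GL(V)$ without pseudo-reflections, and let $G$ be any finite group of graded automorphisms of $B$. Write $B^G=(\End U\otimes\CC[V])^\Gamma$ as in Lemma \ref{lem:lift}. The following are equivalent:
\begin{itemize}
\item[(1)] $\gldim B^G=\gldim B$.
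\item[(2)] $B^G$ is twisted Calabi--Yau.
\item[(3)] $B$ is a projective $B^G$-module.
\item[(4)] The representation $U$ of $\Gamma$ is saturated.
\item[(5)] $B^G$ is Morita equivalent to a finite product of twisted skew group algebras $\CC[V']\#_\alpha\Gamma'$, with $\Gamma'\subset\GL(V')$ finite and $\dim V'=\dim V$.
\end{itemize}
\end{introB}

One might hope to restate (4) as ``$G$ is generated by quasi-reflections'' for a suitable meaning of the word. Theorem \ref{thm:no} shows that this is impossible. For each $d\geq3$ it gives a Calabi--Yau McKay algebra of dimension $d$ and a group with twisted Calabi--Yau fixed ring which is not generated by the cyclic subgroups with this property. Even the subgroups with up to $d-2$ generators do not suffice.

Each half of the classical theorem does hold separately for groups that fix the vertices of a noetherian twisted Calabi--Yau algebra. If $G$ is generated by subgroups with twisted Calabi--Yau fixed rings, then $B^G$ is twisted Calabi--Yau (Proposition \ref{prop:join}). Conversely, if $B^G$ is twisted Calabi--Yau and all vertices have the same growth, then $G$ is generated by elements whose vector trace has a pole of order at least $\GK B-1$ (Proposition \ref{prop:pole}). Both statements rest on Proposition \ref{prop:corner}, which removes the extra hypotheses from Weispfenning's theorem and adds a fourth equivalent condition. That condition is module-theoretic. We obtain a criterion in terms of characters only for algebras of covariants.

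Several ideas come from earlier work. The descent on degrees in Proposition \ref{prop:corner} is modelled on the arguments of Chevalley and Serre \cite{Ch,Se}. Liu \cite[Proposition 1.6]{Li} recently proved a counterpart of Proposition \ref{prop:join} for commutative domains. Buchweitz, Faber and Ingalls \cite{BFI} studied the skew group algebra of a reflection group together with the idempotent of the trivial representation. In dimension two, (5) reflects the classification of tame orders by Reiten and Van den Bergh \cite{RV}. Our proof of (5) uses the connections of \cite{BMR}, in the way that Couwenberg, Heckman and Looijenga \cite{CHL} use Dunkl connections to compare reflection groups with the same discriminant.

\section{Preliminaries}

We work over $\CC$. All algebras are noetherian and $\NN$-graded, with finite dimensional semisimple degree zero part. Modules are finitely generated graded right modules unless we say otherwise, and representations are finite dimensional. We write $\HS_M(t)$ for the Hilbert series of $M$, and $\Tr_M(g,t)=\sum_j\operatorname{tr}(g|_{M_j})t^j$.

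\begin{de}
An algebra $\Lambda$ is \emph{twisted Calabi--Yau of dimension $d$} if it has a finite resolution by finitely generated projective bimodules, and $\Ext^i_{\Lambda^e}(\Lambda,\Lambda^e)$ is zero for $i\ne d$ and an invertible bimodule for $i=d$.
\end{de}

This property does not depend on the grading, and it is Morita invariant \cite{RR}.

\begin{prop}[{\cite[Theorem 5.15]{RR}}]\label{prop:RR}
An algebra $\Lambda$ is twisted Calabi--Yau of dimension $d$ if and only if $\gldim\Lambda=d$, the functors $\Ext^i_\Lambda(-,\Lambda)$ vanish on simple graded modules for $i\neq d$, and $\Ext^d_\Lambda(-,\Lambda)$ is a bijection between the simple graded right and left modules.
\end{prop}

It is enough to check that $\gldim\Lambda\le d$ and that, for all finite dimensional right and left modules $T$, the space $\Ext^i_\Lambda(T,\Lambda)$ is zero for $i<d$ and finite dimensional for $i=d$. Indeed, biduality for perfect complexes then makes $\Ext^d_\Lambda(-,\Lambda)$ an exact duality on finite dimensional modules; compare \cite[Proposition 6.2]{We}.

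\begin{rem}\label{rem:skew}
Let a finite group $G$ act on $B$ by graded automorphisms, and put $\Lambda=B\#G$. A $\Lambda$-module is a $G$-equivariant $B$-module, and it is projective if and only if it is projective over $B$. Moreover $\Ext^i_\Lambda(M,\Lambda)\cong\Ext^i_B(M,B)$. So if $B$ is twisted Calabi--Yau of dimension $d$, then so is $\Lambda$. For $e=|G|^{-1}\sum g$ we have $e\Lambda e\cong B^G$ and $Me=M^G$, and $\Lambda e\cong B$ as right $B^G$-modules.
\end{rem}

\begin{derem}\label{def:cov}
Let a finite group $\Gamma$ act on a connected graded algebra $A$, and let $U$ be a representation of $\Gamma$. The \emph{algebra of covariants} is $(\End U\otimes A)^\Gamma$. It is the endomorphism ring of the projective module $U\otimes A$ over $\Lambda=A\#\Gamma$. Let $e_U\in\CC\Gamma$ be the central idempotent such that $Me_U$ is the sum of the isotypic components of $M$ that occur in $U$. Then $e_U\Lambda$ and $U\otimes A$ have the same indecomposable summands. Hence the algebra of covariants is graded Morita equivalent to $e_U\Lambda e_U$.
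\end{derem}

\begin{de}
A \emph{quantum polynomial ring} of dimension $d\geq1$ is a noetherian Artin--Schelter regular domain $A$ of global dimension $d$, generated in degree one, with $\HS_A(t)=(1-t)^{-d}$. It is \emph{Cohen--Macaulay} if $\min\{i\mid\Ext_A^i(M,A)\ne0\}=d-\GK M$ for all $M\neq0$. A graded automorphism $g$ of finite order is a \emph{quasi-reflection} if $\Tr_A(g,t)$ has a pole of order $d-1$ at $t=1$.
\end{de}

\begin{prop}[{\cite[Proposition 1.8, Theorem 3.1]{KKZ1}, \cite[Proposition 1.4]{KKZ2}}]\label{prop:KKZ}
Let $g\ne1$ be a graded automorphism of finite order of a quantum polynomial ring $A$, and put $F=A_1^g$. The pole of $\Tr_A(g,t)$ at $t=1$ has order at most $d-1$. If $g$ is a quasi-reflection, then one of the following holds.
\begin{itemize}
\item[(a)] $A_1=F\oplus\CC x$, where $x$ is an eigenvector and a normal element.
\item[(b)] $A_1=F\oplus\CC x\oplus\CC y$, where $g(x)=\sqrt{-1}\,x$, $g(y)=-\sqrt{-1}\,y$, $x^2=y^2$, $xF=Fx$ and $yF=Fy$.
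\end{itemize}
\end{prop}

We call $g$ \emph{ordinary} in case (a) and \emph{mystic} in case (b).

\section{Saturated representations}

In this section $A$ is a Cohen--Macaulay quantum polynomial ring of dimension $d$. We attach a normal element to each quasi-reflection and use these elements in place of reflecting hyperplanes. Every $A$-module has Hilbert series $p(t)/(1-t)^d$ with $p\in\ZZ[t^{\pm1}]$. We call a module \emph{small} if it is zero or has GK-dimension at most $d-2$.

\begin{lemma}\label{lem:crit}
For $0\ne x\in A_1$, the module $A/xA$ has no nonzero small submodule, and all its proper quotients are small.
\end{lemma}

\begin{proof}
A small module $T$ satisfies $\Hom(T,A)=\Ext^1(T,A)=0$, and so $\Hom(T,A/xA)=0$. On modules of GK-dimension at most $d-1$, the number $\lim_{t\to1}(1-t)^{d-1}\HS_M(t)$ is an additive nonnegative integer that vanishes exactly on the small modules. It equals $1$ on $A/xA$.
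\end{proof}

\begin{derem}\label{rem:z}
For a quasi-reflection $g$ put $z_g=x$ in the ordinary case and $z_g=x^2=y^2$ in the mystic case. We do not distinguish $z=z_g$ from its nonzero scalar multiples. It is a normal element, and $g(z)=\xi z$ with $\xi\neq1$. An ordinary $g$ acts trivially on $A/zA$.

Let $g$ be mystic. By Proposition \ref{prop:KKZ}(b), $A/zA$ is spanned by the spaces $wF^n$, where $w$ is an alternating word in $x$ and $y$. So the only eigenvalues of $g$ on $A/xA$ are $1$ and $-\sqrt{-1}$. Also $xA/zA=W_{\rm odd}\oplus W_{\rm ev}$, where the summands come from the words that start with $x$ and have odd or even length. On them $g$ acts by $\sqrt{-1}$ and by $1$, respectively. We have
\begin{equation}\label{eq:words}
W_{\rm ev}=W_{\rm odd}\,y,\qquad W_{\rm odd}/W_{\rm ev}\,x\cong xA/(x^2A+xyA).
\end{equation}
The last module is a shift of $A/(xA+yA)$, which is small by Lemma \ref{lem:crit}.
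\end{derem}

\begin{lemma}\label{lem:z}
Let $g$ and $g'$ be quasi-reflections in a finite subgroup of $\Aut(A)$, with normal elements $z$ and $z'$.
\begin{itemize}
\item[(a)] If $z\neq z'$, then $A/(zA+z'A)$ is small.
\item[(b)] If $z=z'$ and $g$ is mystic, then $g'=g^{\pm1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We first show that the annihilator $I$ of $A/xA$ is $zA$. This is clear for ordinary $g$. For mystic $g$ we have $zA\subset I\subset xA$, and $xA/zA$ is a shift of $A/xA$. If $I\neq zA$, then by Lemma \ref{lem:crit} the module $xA/I$ is the largest small submodule of $A/I$. It is therefore stable under left multiplication, so $xA$ is an ideal. Comparing eigenvalues gives $yx=c\,xy$ for some scalar $c$. The product of two elements of $\CC x+\CC y$ then lies in $\CC z+\CC xy$. Two bilinear forms on $\mathbb P^1\times\mathbb P^1$ have a common zero, so $A$ has zero divisors, a contradiction.

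If $z'\notin zA$, then $z'$ does not annihilate $A/xA$, so $A/(xA+z'A)$ is small. Since $A/zA$ is filtered by shifts of $A/xA$, the module $A/(zA+z'A)$ is small too. The same holds if $z\notin z'A$, and one of these two cases occurs.

(b) Comparing degrees shows that $g'$ is mystic. Let $v+ax+by$, with $v\in F$, be one of its non-invariant eigenvectors. Its square lies in $\CC z$. Decomposing the square under $g$ gives
\[
v^2+ab(xy+yx)=0,\qquad a(vx+xv)=0,\qquad b(vy+yv)=0 .
\]
If $ab\ne0$, choose $c\neq 0$ with $c^2a^2+c^{-2}b^2=0$. Then $(v+cax+c^{-1}by)^2=0$, which is impossible. So $ab=0$, and hence $v=0$. Thus $g'$ agrees with $g$ or with $g^{-1}$ on $\CC x+\CC y$, and all three act trivially on $A_1/(\CC x+\CC y)$. A unipotent element of a finite group is trivial, so $g'=g^{\pm1}$.
\end{proof}

Now let a finite group $\Gamma$ act on $A$, with kernel $\Gamma_0$. Let $\mathcal Z$ be the set of normal elements of the quasi-reflections in $\Gamma/\Gamma_0$. For $z\in\mathcal Z$, let $\Gamma_z$ be generated by $\Gamma_0$ and the elements that act as quasi-reflections with normal element $z$. If $z$ is ordinary, then $\Gamma_z$ acts trivially on $A/zA$. If $z$ is mystic, then $\Gamma_z/\Gamma_0$ is cyclic of order four by Lemma \ref{lem:z}(b), and $\Gamma_z$ acts on $x$ and $y$ through characters $\lambda$ and $\lambda^{-1}$.

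\begin{de}\label{def:sat}
Write $X\preceq U$ on a subgroup $\Delta$ if every constituent of $X|_\Delta$ occurs in $U|_\Delta$. An irreducible representation $X$ of $\Gamma$ is \emph{dominated} by $U$ if
\begin{itemize}
\item[(D0)] $X\preceq U$ on $\Gamma_0$;
\item[(D1)] $X\preceq U$ on $\Gamma_z$ for every ordinary $z\in\mathcal Z$;
\item[(D2)] $X\preceq U\oplus\lambda U$ and $X\preceq U\oplus\lambda^{-1}U$ on $\Gamma_z$ for every mystic $z\in\mathcal Z$.
\end{itemize}
We call $U$ \emph{saturated} if every irreducible representation dominated by $U$ occurs in $U$.
\end{de}

For $A=\CC[V]$ there are no mystic reflections, and the groups $\Gamma_z$ are the pointwise stabilizers of the reflecting hyperplanes. This gives the definition in the introduction.

\section{Examples}

This section shows what Theorem \ref{thm:main} says in concrete cases. Nothing here is used in its proof.

\begin{ex}
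Let $\Gamma\subset\GL(V)$ and $A=\CC[V]$. The trivial representation dominates exactly the irreducible representations on which all pseudo-reflections act trivially. So it is saturated if and only if pseudo-reflections generate $\Gamma$. If $\Gamma$ contains no pseudo-reflections, then a nonzero $U$ is saturated if and only if it contains every irreducible representation. This is the situation of Auslander's theorem \cite{Au}.
\end{ex}

\begin{ex}\label{ex:diag}
Let $\Delta$ be a finite diagonal group of automorphisms of $S=\CC[x_1,\dots,x_d]$, and let $\chi_j$ be its character on $x_j$. Let $\Delta_j$ be the subgroup that fixes all $x_i$ with $i\ne j$. Let $K\subset\Delta$ be a subgroup, and let $\Sigma$ be a set of characters of $\Delta$ that restricts bijectively onto the characters of $K$. Put $U=\bigoplus_{\psi\in\Sigma}\psi$. Then $B=(\End U\otimes S)^K$ is the McKay algebra of $K$. The group $G=\Delta/K$ acts faithfully on $B$ and fixes its vertices, and $B^G=(\End U\otimes S)^\Delta$.

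A character $\psi$ is dominated if and only if $\psi|_{\Delta_j}\in\Sigma|_{\Delta_j}$ for all $j$. If $s_j$ is the number of elements of $\Sigma|_{\Delta_j}$, there are $|\Delta|\prod_j s_j/|\Delta_j|$ such characters. Since $|\Sigma|=|K|$, we find that
\[
B^G\text{ is twisted Calabi--Yau}\iff |G|=\prod_{j=1}^d\frac{|\Delta_j|}{s_j}.
\]
Example 4.3 of \cite{We} has $\Delta=\mu_3\times\mu_3$, $|G|=3$ and $s_1=s_2=2$. Its fixed ring fails to be twisted Calabi--Yau because $3\neq9/4$.
\end{ex}

\begin{thm}\label{thm:no}
Let $d\ge3$ and $n=2^{d-1}$. There is a cyclic group $K\subset\SL_d(\CC)$, with McKay algebra $B$, and a vertex-fixing group $G\cong(\ZZ/n)^{d-1}$ of graded automorphisms of $B$, such that:
\begin{itemize}
\item[(a)] $B^G$ is twisted Calabi--Yau.
\item[(b)] The subgroups $G'\subset G$ that can be generated by fewer than $d-1$ elements and have twisted Calabi--Yau fixed ring all lie in one proper subgroup of $G$.
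\end{itemize}
Consequently there is no set $\mathcal R\subset\Aut(B)$ such that a finite vertex-fixing group has twisted Calabi--Yau fixed ring if and only if it is generated by elements of $\mathcal R$.
\end{thm}

\begin{proof}
We use Example \ref{ex:diag} with $\Delta=\mu_n^d$. Let $\zeta$ be a primitive $n$-th root of unity, and put
\[
K=\big\langle(\zeta,\zeta^2,\zeta^4,\dots,\zeta^{2^{d-2}},\zeta)\big\rangle,\qquad
\Sigma=\{\chi_1^{\epsilon_1}\cdots\chi_{d-1}^{\epsilon_{d-1}}\mid\epsilon_j\in\{0,1\}\}.
\]
The exponents add up to $n$, so $K\subset\SL_d(\CC)$. Binary expansion shows that $\Sigma$ restricts bijectively onto the characters of $K$. Since $\Delta=\prod\Delta_j$, the dominated characters are exactly those in $\Sigma$. This proves (a).

The character $\theta=\chi_{d-1}^2$ is trivial on $K$, and it is nontrivial on $G=\Delta/K$ because $n\geq4$. Let $G'=\Delta'/K$ have twisted Calabi--Yau fixed ring, so that $U|_{\Delta'}$ is saturated. Suppose that $\Delta'_j=1$ for some $j\le d-1$. Then multiplication by $\chi_j$ preserves the dominated characters of $\Delta'$, so all powers of $\chi_j$ lie in $\Sigma|_{\Delta'}$. Elements of this set are determined by their restrictions to $K$. Hence on $\Delta'$ we have
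\[
\chi_j^{2^{d-1-j}}=\chi_{d-1},\qquad \chi_j^{2^{d-j}}=1,
\]
and $G'\subset\ker\theta$. Otherwise $\Delta'_1\times\dots\times\Delta'_{d-1}$ is a product of $d-1$ nontrivial $2$-groups. It embeds in $G'$, because $K$ acts faithfully on $x_d$. So $G'$ needs at least $d-1$ generators. This proves (b).

If $\mathcal R$ existed, then $G\cap\mathcal R$ would generate $G$ by (a) and would lie in $\ker\theta$ by (b).
\end{proof}

For $d=3$ the algebra $B$ has four vertices and $G\cong\ZZ/4\times\ZZ/4$.

\section{Properties of fixed rings of twisted Calabi--Yau algebras}

Fixed rings and algebras of covariants are both corners of skew group algebras, up to Morita equivalence, so we treat corners in general. Let $\Lambda$ be twisted Calabi--Yau of dimension $d$, let $e\in\Lambda_0$ be a nonzero idempotent, and put $R=e\Lambda e$. Since $\Lambda$ is noetherian, so is $R$, and $\Lambda e$ and $e\Lambda$ are finitely generated over $R$. For a simple $\Lambda_0$-module $X$ put $P_X=X\otimes_{\Lambda_0}\Lambda$.

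\begin{de}
A \emph{mirror} is a degree preserving map $Q\to P$ of projective $\Lambda$-modules such that $P$ is generated in degree zero, $Q$ is generated in positive degrees, and $Qe\to Pe$ is bijective. It \emph{detects} the simple $\Lambda_0$-modules that occur in $P_0$.
\end{de}

The model is a pseudo-reflection $g$ of $V$ with hyperplane $x=0$. For a nontrivial character $\psi$ of $\langle g\rangle$, the inclusion $\psi\otimes x\CC[V]\to\psi\otimes\CC[V]$ is bijective on invariants.

\begin{prop}\label{prop:corner}
The following are equivalent:
\begin{itemize}
\item[(1)] $\gldim R=d$.
\item[(2)] $R$ is twisted Calabi--Yau.
\item[(3)] $\Lambda e$ is a projective right $R$-module.
\item[(4)] Every simple $\Lambda_0$-module $X$ with $Xe=0$ is detected by a mirror.
\end{itemize}
\end{prop}

\begin{proof}
Let $T$ be a finite dimensional $R$-module and $P$ a projective $\Lambda$-module. The $\Lambda$-modules $\Tor_q^R(T,e\Lambda)$ are finite dimensional, and $\RHom_R(T,Pe)=\RHom_\Lambda(T\otimes_R^{\rm L}e\Lambda,P)$. By Proposition \ref{prop:RR} the associated spectral sequence collapses to
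\begin{equation}\label{eq:ext}
\Ext^i_R(T,Pe)\cong\Ext^d_\Lambda\big(\Tor^R_{i-d}(T,e\Lambda),P\big).
\end{equation}
This space is finite dimensional, and it is zero for $i<d$. The same holds for left modules. Taking $P=e\Lambda$ and using the remark after Proposition \ref{prop:RR}, we see that $\gldim R\le d$ forces $R$ to be twisted Calabi--Yau of dimension $d$. In particular (1) implies (2).

(3)$\Rightarrow$(1). Every simple graded $R$-module is a shift of some $Xe$. Multiplying a projective resolution of $X$ by $e$ gives a projective resolution of $Xe$. Hence $\gldim R\le d$, and (1) follows.

(2)$\Rightarrow$(3). Let $d'$ be the dimension of $R$. By \eqref{eq:ext} we have $d'\ge d$. Put $T_n=R/R_{\ge n}$. For $q\ge1$ the module $\Tor_q^R(T_n,e\Lambda)$ lives in degrees at least $n$, so its map to $\Tor_q^R(T_1,e\Lambda)$ is zero for large $n$. If $d'>d$, then by \eqref{eq:ext} the map $\Ext_R^{d'}(T_1,R)\to\Ext_R^{d'}(T_n,R)$ is zero. But this map is injective and its source is nonzero. So $d'=d$.

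Let $Q_\bullet$ be a minimal projective resolution of $\Lambda e$ over $R$, of length $p$. The space $\Ext_R^{d-p}(R_0,\Lambda e)$ is the $p$-th homology of
\[
\Ext_R^d(R_0,Q_\bullet)=Q_\bullet\otimes_R\Ext^d_R(R_0,R).
\]
The left module $\Ext_R^d(R_0,R)$ is semisimple and contains a shift of every simple module. So this complex has zero differential and a nonzero $p$-th term. By \eqref{eq:ext} with $P=\Lambda$ we get $p=0$.

(3)$\Rightarrow$(4). If $Xe=0$, then $P_Xe$ is a projective $R$-module generated in positive degrees. So
\begin{equation}\label{eq:mirror}
P_Xe\otimes_Re\Lambda\longrightarrow P_X
\end{equation}
is a mirror that detects $X$.

(4)$\Rightarrow$(3). Let $\tau(X)\in\NN\cup\{\infty\}$ be the lowest degree occurring in $\Tor_1^R(P_Xe,R_0)$, and let $\tau$ be the minimum over all simple $X$. If $Xe\neq0$, then $P_X$ is a summand of $e\Lambda$, and $\tau(X)=\infty$. If $Xe=0$, choose a mirror $Q\to P$ that detects $X$. Then $P_Xe$ is a summand of $Pe\cong Qe$. The latter is a sum of modules $P_Ye$, each shifted up by at least one degree. Hence $\tau(X)\ge\tau+1$. As this holds for all $X$, we have $\tau=\infty$. So every $P_Xe$ is projective.
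\end{proof}

By Remark \ref{rem:skew}, the equivalence of (1), (2) and (3) gives \cite[Theorem 6.5]{We} for all finite groups of graded automorphisms, with no assumption on projective dimensions.

For the rest of the section let $B$ be twisted Calabi--Yau with $B_0=\CC e_1\oplus\dots\oplus\CC e_n$, and let $G\subset\Aut(B)$ be a finite group that fixes the idempotents $e_i$.

\begin{prop}\label{prop:join}
If $G$ is generated by subgroups $G_j$ such that each $B^{G_j}$ is twisted Calabi--Yau, then $B^G$ is twisted Calabi--Yau.
\end{prop}

\begin{proof}
The simple $B_0\#G$-modules without invariants are the modules $X\otimes\CC e_i$, with $X$ a nontrivial irreducible representation of $G$. For some $j$, the restriction of $X$ to $G_j$ has a nontrivial constituent $Y$. By Proposition \ref{prop:corner} there is a mirror $Q\to P$ for $G_j$ that detects $Y\otimes\CC e_i$. Induction to $G$ preserves projectives and degrees of generators, and $(\Ind M)^G=M^{G_j}$. So $\Ind Q\to\Ind P$ is a mirror for $G$. It detects $X\otimes\CC e_i$ by Frobenius reciprocity. Now apply Proposition \ref{prop:corner} again.
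\end{proof}

\begin{prop}\label{prop:pole}
Suppose there is a $\delta$ such that $(1-t)^\delta\HS_{e_iB}(t)$ has a finite positive limit as $t\to1^-$ for every $i$. If $B^G$ is twisted Calabi--Yau, then $G$ is generated by the elements $g$ for which $(1-t)^{\delta-2}\Tr_{e_iB}(g,t)$ is unbounded on $(0,1)$ for some $i$.
\end{prop}

\begin{proof}
Let $N$ be the subgroup generated by these elements. Put $m=[G:N]$, $R=B^G$ and $h_i=\HS_{e_iR}$. Molien's formula gives
\[
\HS_{e_iB^N}(t)=m\,h_i(t)+O\big((1-t)^{2-\delta}\big).
\]
Since $B$ is a finitely generated left $R$-module, $\HS_{e_iB}$ is at most a constant multiple of $h_i$ on $(0,1)$. Write $B^N=R\oplus C$ as $R$-bimodules. Then
\begin{equation}\label{eq:ratio}
\HS_{e_iC}(t)/h_i(t)=m-1+O\big((1-t)^2\big).
\end{equation}
By Proposition \ref{prop:corner} the right module $C$ is projective, and $C_0=0$. So $\HS_{e_iC}=\sum_jf_{ij}h_j$ with $f_{ij}\in t\,\NN[t]$. Let $\rho(t)$ be the spectral radius of the nonnegative matrix $(f_{ij}(t))$. For $0<t<1$ it lies between the smallest and the largest of the ratios in \eqref{eq:ratio}. Hence $\rho(t)=m-1+O((1-t)^2)$, and $\rho(1)=m-1$. On the other hand $f_{ij}(t)\le tf_{ij}(1)$, so $\rho(t)\le t(m-1)$. This forces $m=1$.
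\end{proof}

For a quantum polynomial ring the two notions of reflection in these propositions agree, by \cite[Theorem 0.3]{KKZ2} applied to cyclic groups. Theorem \ref{thm:no} shows that in general they cannot be made to agree.

\section{The main theorem}

Let $A$, $\Gamma$, $\Gamma_0$ and $\mathcal Z$ be as in Section 3, and let $U\ne0$ be a representation of $\Gamma$. We say that an equivariant module \emph{avoids} $U$ if no constituent of $U$ occurs in it. If $U$ is saturated, we construct mirrors directly. The converse needs the following lemma.

\begin{lemma}\label{lem:key}
Let $X$ be dominated by $U$. Then every equivariant quotient $N$ of $X\otimes A$ that avoids $U$ is small.
\end{lemma}

\begin{proof}
Suppose that $N\neq 0$ and $c=\GK N\ge d-1$. Since $A$ is noetherian, we may pass to a quotient and assume that every proper equivariant quotient of $N$ has smaller GK-dimension.

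Let $L$ be a module with $\GK L\le c$ that is equivariant for a subgroup $\Delta$. An equivariant free resolution shows that $\Tr_L(g,t)$ is a Laurent polynomial times $\Tr_A(g,t)$. Also $|\Tr_L(g,t)|\le\HS_L(t)$ on $(0,1)$. So the limit
\[
\chi_L(g)=\lim_{t\to1^-}(1-t)^c\Tr_L(g,t)\qquad(g\in\Delta)
\]
exists. The function $\chi_L$ is a nonnegative real combination of irreducible characters that occur in $L$. It is additive in $L$, and it is nonzero exactly when $\GK L=c$. Write $\langle U,\chi_L\rangle_\Delta$ for its inner product with the character of $U$. By hypothesis $\langle U,\chi_N\rangle_\Gamma=0$.

\emph{Step 1.} Suppose that $\chi_N$ vanishes outside $\Gamma_0$. Then $\langle U,\chi_N\rangle_{\Gamma_0}=0$. But every $\Gamma_0$-constituent of $N$ occurs in $X$, and hence in $U$ by (D0). This is a contradiction. So $\chi_N(g)\neq0$ for some $g\notin\Gamma_0$, and Proposition \ref{prop:KKZ} gives $c=d-1$.

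\emph{Step 2. If $g\notin\Gamma_0$ and $\chi_L(g)\ne0$, then $g$ acts as a quasi-reflection and $z_g$ does not act injectively on $L$.} The first assertion follows from the order of the pole. Write $z=z_g$ and $g(z)=\xi z$, with $\xi\ne1$. If $z$ acts injectively, then $L/Lz$ is small and
\[
(1-\xi t^{\deg z})\Tr_L(g,t)=\Tr_{L/Lz}(g,t).
\]
This gives $\chi_L(g)=0$.

\emph{Step 3.} The largest small submodule of $N$ is equivariant, so it is zero by the choice of $N$. For $z\in\mathcal Z$ put $N_z=\{v\in N\mid vz=0\}$. This is a submodule because $z$ is normal. By Steps 1 and 2 we can fix $z$ with $N_z\ne0$. For distinct $z',z''\in\mathcal Z$ the module $N_{z'}\cap N_{z''}$ is small by Lemma \ref{lem:z}(a), so it is zero. Hence $z''$ acts injectively on $N_{z'}$. Multiplying a relation successively by elements of $\mathcal Z$ now shows that the sum of all the $N_{z'}$ is direct.

Let $N'=\bigoplus N_{z'}$, where $z'$ runs over the $\Gamma$-orbit of $z$. This is a nonzero equivariant submodule, so $N/N'$ is small. Therefore $\chi_N$ is induced from the function $\chi_{N_z}$ on the stabilizer of $\CC z$. By Step 2 that function vanishes outside $\Gamma_z$. Frobenius reciprocity gives $\langle U,\chi_{N_z}\rangle_{\Gamma_z}=0$.

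Put $L=N/Nz$. The map $N_z\to L$ has small kernel and cokernel, because $N/N'$ and the modules $N_{z'}/N_{z'}z$ with $z'\neq z$ are small. So $L$ is a $\Gamma_z$-equivariant quotient of $X\otimes A/zA$ with
\begin{equation}\label{eq:L}
\chi_L\neq0,\qquad\langle U,\chi_L\rangle_{\Gamma_z}=0 .
\end{equation}

\emph{Step 4.} If $z$ is ordinary, then every $\Gamma_z$-constituent of $L$ occurs in $X$. So \eqref{eq:L} contradicts (D1).

Let $z$ be mystic. The module $A/(xA+yA)$ is small. So, after possibly exchanging $x$ with $y$ and $\lambda$ with $\lambda^{-1}$, there is an irreducible $\psi\subset X|_{\Gamma_z}$ such that the image of $\psi\otimes xA/zA$ in $L$ is not small. This image is $L_{\rm odd}+L_{\rm ev}$, where the summands are the images of $\psi\otimes W_{\rm odd}$ and $\psi\otimes W_{\rm ev}$. They are isotypic of types $\lambda\psi$ and $\psi$. By \eqref{eq:words}, on $(0,1)$ we have
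\[
\HS_{L_{\rm ev}}(t)\le\HS_{L_{\rm odd}}(t)\le\HS_{L_{\rm ev}}(t)+O\big((1-t)^{2-d}\big).
\]
Hence both $\psi$ and $\lambda\psi$ occur in $\chi_L$ with positive coefficient. By (D2) one of them occurs in $U$. This contradicts \eqref{eq:L}.
\end{proof}

\begin{thm}\label{thm:main}
Let a finite group $\Gamma$ act by graded automorphisms on a Cohen--Macaulay quantum polynomial ring $A$ of dimension $d$, let $U\neq0$ be a representation of $\Gamma$, and put $R=(\End U\otimes A)^\Gamma$. The following are equivalent:
\begin{itemize}
\item[(1)] $\gldim R=d$.
\item[(2)] $R$ is twisted Calabi--Yau.
\item[(3)] $U$ is saturated.
\end{itemize}
\end{thm}

\begin{proof}
Put $\Lambda=A\#\Gamma$ and $e=e_U$. By \ref{def:cov} and Proposition \ref{prop:corner}, both (1) and (2) say that every irreducible representation $X$ not occurring in $U$ is detected by a mirror. We show that such an $X$ is detected if it is not dominated, and that (2) fails if it is dominated.

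Suppose that $X$ is not dominated. We choose a subgroup $\Delta$, a constituent $\psi$ of $X|_\Delta$, and an element $x\in A_1$ with $\CC x$ stable under $\Delta$, such that $\psi\otimes A/xA$ avoids $U|_\Delta$.
\begin{itemize}
\item If (D0) fails, take $\Delta=\Gamma_0$, $x=0$, and $\psi$ not in $U$.
\item If (D1) fails at $z$, take $\Delta=\Gamma_z$, $x=z$, and $\psi$ not in $U$.
\item If (D2) fails at $z=x^2=y^2$, take $\Delta=\Gamma_z$. After possibly exchanging $x$ and $y$, there is a $\psi$ such that neither $\psi$ nor $\lambda^{-1}\psi$ occurs in $U$. By \ref{rem:z} these are the only constituents of $\psi\otimes A/xA$.
\end{itemize}
The map
\[
\Ind_\Delta^\Gamma(\psi\otimes xA)\longrightarrow\Ind_\Delta^\Gamma(\psi\otimes A)
\]
is injective, and by Frobenius reciprocity its cokernel avoids $U$. So it is a mirror, and it detects $X$. This proves that (3) implies (2).

Now assume (2), and suppose that $X$ is dominated but does not occur in $U$. Consider the mirror $Q\to P_X=X\otimes A$ of \eqref{eq:mirror}. Its kernel is annihilated by $e$, and $Q$ embeds in a sum of shifts of $e\Lambda$. Any image $I$ of the kernel in $e\Lambda$ is a right ideal with $I^2=IeI=0$. Since $\Lambda$ is semiprime \cite{FM}, the kernel is zero. The $A$-module $Q$ is free on generators of some degrees $a_1,\dots,a_r\ge1$. So the cokernel $N$ has Hilbert series
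\[
\frac{\dim X-t^{a_1}-\dots-t^{a_r}}{(1-t)^d}.
\]
The numerator does not have a double zero at $t=1$, so $N$ is not small. But $N$ avoids $U$, which contradicts Lemma \ref{lem:key}.
\end{proof}

\section{The main theorem for McKay algebras}

Put $S=\CC[V]$. We first show that every fixed ring of a McKay algebra is an algebra of covariants. We then determine the structure of the twisted Calabi--Yau algebras of covariants over $S$.

\begin{lemma}\label{lem:lift}
Let $K\subset\GL(V)$ be a finite group without pseudo-reflections, let $B=(\End U\otimes S)^K$ be its McKay algebra, and let $G\subset\Aut(B)$ be finite. Then there is a finite group $\Gamma$ acting linearly on $V$ and on $U$ such that $B^G=(\End U\otimes S)^\Gamma$.
\end{lemma}

\begin{proof}
The group $G$ acts on the center $Z=S^K$ of $B$. Let $V^\circ\subset V$ be the locus where $K$ acts freely. Its complement has codimension at least two, so $V^\circ$ is simply connected. By the classical theorem $V^\circ/K$ is the smooth locus of $V/K$. Hence each $g\in G$ lifts in exactly $|K|$ ways to an automorphism $\gamma$ of $V^\circ$, and each lift extends to $V$. The commutators of $\gamma$ with the scalars lie in $K$. They are trivial because $\CC^\times$ is connected, so $\gamma$ is linear.

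The pairs $(g,\gamma)$ form an extension $\bar\Gamma$ of $G$ by $K$, which acts on $B\otimes_ZS$. The map $B\otimes_ZS\to\End U\otimes S$ is an isomorphism over $V^\circ$. So $\End U\otimes S$ is the reflexive hull of the $S$-module $B\otimes_ZS$, and $\bar\Gamma$ acts on it by graded automorphisms that extend the action of $K$. Its invariants are $B^G$. The action on the degree zero part $\End U$ is a projective representation. It lifts to a representation of a finite central extension $\Gamma$ of $\bar\Gamma$.
\end{proof}

For a finite group $\Gamma\subset\GL(V)$ and a reflecting hyperplane $H$, let $\Gamma_H$ be the pointwise stabilizer of $H$. It is cyclic, and we write $m_H$ for its order.

\begin{lemma}\label{lem:cover}
Let $\Gamma\subset\GL(V)$ be finite, and let $m'_H$ be a $\Gamma$-invariant family of integers with $1\le m'_H\le m_H$. Then there is a finite group $\Gamma'\subset\GL(V')$ with $V'/\Gamma'\cong V/\Gamma$, such that $V'\to V/\Gamma$ has ramification index $m'_H$ over the image of $H$ and is unramified over all other divisors.
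\end{lemma}

\begin{proof}
First let $\Gamma=W$ be an irreducible reflection group, and let all $m'_H\ge2$. There is nothing to do if all $m_H=2$, and rank one is clear. In rank two, consider $V/W$ with the boundary divisor whose coefficients are the numbers $1-1/m'_H$. This pair is Kawamata log terminal, since the pair with coefficients $1-1/m_H$ is. A two-dimensional pair of this kind is a quotient of a smooth germ by a finite group \cite[Section 3.3]{Ko}, and quasi-homogeneity makes the quotient global.

By the classification \cite{ST}, the remaining groups are $G(rp,p,n)$ with $r,n\ge3$, and $G_{25}$, $G_{26}$, $G_{32}$. In the first case only the order $r$ at the coordinate hyperplanes can drop, say to $r'$. We take $G(r'p,p,n)$ and identify the two quotients by $x_i^r=x_i'^{\,r'}$. In the three exceptional cases only the order $3$ can drop, and it drops to $2$. We take the Coxeter groups $A_3$, $B_3$, $A_4$, which have the same discriminants \cite{OS}.

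Taking products handles all reflection groups with all $m'_H\geq2$. If some $m'_H$ equal $1$, first construct $W''\subset\GL(V'')$ for the family $\max(m'_H,2)$. Let $N\subset W''$ be generated by the reflections in the hyperplanes that lie over divisors with $m'_H=1$. The product of the equations of the other hyperplanes is a semi-invariant. Its character is trivial on $N$ and faithful on the pointwise stabilizer of each of those other hyperplanes. So $V'=V''/N$ is an affine space with the required ramification.

In general, apply this to the subgroup $W\subset\Gamma$ generated by the pseudo-reflections. The map $V/W\to V/\Gamma$ is unramified in codimension one, so $V'\to V/\Gamma$ has the required ramification. Away from codimension two, $V'$ is a simply connected cover of the orbifold defined by $V/\Gamma$ and the $m'_H$. So it is a Galois cover. The Galois group $\Gamma'$ acts on $V'$ and commutes with the lifted $\CC^\times$-action, whose weights are positive. It is therefore linear in suitable coordinates.
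\end{proof}

\begin{prop}\label{prop:structure}
Let a finite group $\Gamma$ act linearly on $V$ and $U$. If $R=(\End U\otimes S)^\Gamma$ is twisted Calabi--Yau, then $R$ is Morita equivalent to a finite product of twisted skew group algebras $\CC[V']\#_\alpha\Gamma'$, with $\Gamma'\subset\GL(V')$ finite and $\dim V'=\dim V$.
\end{prop}

\begin{proof}
The algebra $(\End U)^{\Gamma_0}$ is a product of matrix algebras permuted by $\Gamma$, and $R$ has one direct factor for each orbit. Passing to a factor and a stabilizer, we may assume that $R=(E\otimes S)^\Gamma$, where $\Gamma\subset\GL(V)$ acts by automorphisms on a matrix algebra $E$. We will use a flat connection to trivialize $R$ on a different cover of $V/\Gamma$.

\emph{The connection.} Fix a reflecting hyperplane $H$ with equation $x=x_H$. Put $m=m_H$ and $\zeta=e^{2\pi\sqrt{-1}/m}$, and let $s\in\Gamma_H$ satisfy $s(x)=\zeta x$. Then $s$ acts on $E$ as conjugation by a matrix $\tilde s_H$ with $\tilde s_H^m=1$. Let its distinct eigenvalues be $\zeta^{-j_p}$, where
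\[
0\le j_0<j_1<\dots<j_{m'-1}<m .
\]
This defines $m'=m'_H$. Let $a_H\in E$ be the traceless part of the matrix that acts on the $p$-th eigenspace by $pm/m'-j_p$. Another choice of $\tilde s_H$ relabels the eigenspaces cyclically and adds a constant to these numbers. So $a_H$ is well defined, and $g(a_H)=a_{gH}$ for $g\in\Gamma$.

On the trivial bundle with fiber $E$ over the complement of the hyperplanes, consider the $\Gamma$-equivariant connection
\[
\nabla=d+\sum_H\ad(a_H)\frac{dx_H}{x_H}.
\]
It is compatible with multiplication and has regular singularities. For a subspace $Y$ of codimension two, the sum $\sum_{H\supset Y}a_H$ is fixed by $\Gamma_{H'}$ for each $H'\supset Y$. So it commutes with $\tilde s_{H'}$, and hence with $a_{H'}$. This is the standard criterion for $\nabla$ to be flat; see \cite{BMR,CHL}.

\emph{The local calculation.} Let $V'$ and $\Gamma'$ be given by Lemma \ref{lem:cover} for the numbers $m'_H$. We descend the bundle and $\nabla$ to an open subset of $V/\Gamma$ and pull them back to $V'$. Near the image of a general point of $H$, the quotient $V/\Gamma$ has coordinates $(w,u_1,\dots,u_{d-1})$ with $w=x^m$. Above it $V'$ has coordinates $(x',u_1,\dots,u_{d-1})$ with $w=x'^{\,m'}$.

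Write elements of $E$ as block matrices with respect to the eigenspaces of $\tilde s_H$. The local sections of $R$ are the matrices with blocks
\begin{equation}\label{eq:blocks}
x^{j_p-j_q}f_{pq}(w,u),\qquad f_{pq}\text{ regular, and divisible by $w$ if }p<q .
\end{equation}
On $V'$ we change frame by multiplying the $(p,q)$ block by $x'^{\,p-q}x^{j_q-j_p}$. Then \eqref{eq:blocks} becomes $x'^{\,p-q}f_{pq}(w,u)$. These are exactly the matrices that are regular in $(x',u)$ and invariant under the inertia group of $x'=0$. In the new frame a generator of that group acts by conjugation with a matrix that has $m'$ distinct eigenvalues.

Since $dx'/x'=(m/m')\,dx/x$, the change of frame cancels the term $\ad(a_H)\,dx/x$ of $\nabla$. The remaining terms are given by a regular $\Gamma_H$-invariant one-form with values in $E$. Its blocks have the shape
\[
x^{j_p-j_q}\Big(\sum_i f_i\,du_i+h\,\frac{dw}{w}\Big),
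\]
where $f_i$ and $h$ are regular in $(w,u)$, $w$ divides $f_i$ if $p<q$, and $w$ divides $h$ if $p\le q$. In the new frame the factor in front becomes $x'^{\,p-q}$. Since $|p-q|<m'$, the resulting form is regular in $(x',u)$.

\emph{Conclusion.} The pulled back bundle of algebras therefore extends, together with its flat connection, to the complement of a subset of codimension at least two in $V'$. Such an extension is unique, so it is $\Gamma'$-equivariant. Its invariant sections are the sections of $R$. This complement is simply connected, and flat sections are algebraic because the singularities are regular \cite{De}. So the bundle is trivialized by its algebra $E'\cong E$ of flat sections, on which $\Gamma'$ acts. Both $R$ and $(E'\otimes\CC[V'])^{\Gamma'}$ are reflexive over $S^\Gamma$, and they agree in codimension one. Hence
\[
R\cong(E'\otimes\CC[V'])^{\Gamma'} .
\]

Write $E'=\End U'$. Here $U'$ is a representation of a finite central extension $\tilde\Gamma'$ of $\Gamma'$, whose kernel acts on $U'$ by a character $\alpha$. The pointwise stabilizer in $\tilde\Gamma'$ of a hyperplane with ramification index $m'$ is abelian, and it has exactly $m'$ characters that extend $\alpha$. By the local calculation all of them occur in $U'$. So $U'$ dominates every irreducible representation on which the kernel acts by $\alpha$. As $R$ is twisted Calabi--Yau, Theorem \ref{thm:main} shows that $U'$ contains all of these. Thus $R$ is Morita equivalent to the direct factor $\CC[V']\#_\alpha\Gamma'$ of $\CC[V']\#\tilde\Gamma'$.
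\end{proof}

\begin{thm}\label{thm:mckay}
Let $B$ be the McKay algebra of a finite group $K\subset\GL(V)$ without pseudo-reflections, and let $G$ be any finite group of graded automorphisms of $B$. Write $B^G=(\End U\otimes\CC[V])^\Gamma$ as in Lemma \ref{lem:lift}. The following are equivalent:
\begin{itemize}
\item[(1)] $\gldim B^G=\gldim B$.
\item[(2)] $B^G$ is twisted Calabi--Yau.
\item[(3)] $B$ is a projective $B^G$-module.
\item[(4)] The representation $U$ of $\Gamma$ is saturated.
\item[(5)] $B^G$ is Morita equivalent to a finite product of twisted skew group algebras $\CC[V']\#_\alpha\Gamma'$, with $\Gamma'\subset\GL(V')$ finite and $\dim V'=\dim V$.
\end{itemize}
\end{thm}

\begin{proof}
The algebra $B$ is Morita equivalent to $S\#K$, so it is twisted Calabi--Yau. Conditions (1), (2) and (3) are equivalent by Proposition \ref{prop:corner} applied to $B\#G$. Conditions (2) and (4) are equivalent by Theorem \ref{thm:main}. Proposition \ref{prop:structure} shows that (2) implies (5). Finally, each factor in (5) is a direct factor of a skew group algebra of $\CC[V']$. So it is twisted Calabi--Yau of dimension $\dim V$, and (5) implies (2).
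\end{proof}

The Morita equivalence in (5) is one of ungraded algebras. The grading that comes from $V'$ usually differs from the one inherited from $B$, just as the basic invariants of a reflection group are usually not linear.

\end{document}
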